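\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{12pt}\begin{flushleft}{\bf #1}\end{flushleft}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Macroscopic quantum tunneling of the attractive Bose-Einstein
condensate from the many-body Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the decay law of an attractive condensate near its collapse
threshold, starting from the $N$-body Schr\"odinger equation and using no
variational ansatz. The trap may have any shape for which the
Gross-Pitaevskii equation has a nondegenerate fold. The range of the
interaction may shrink as a small power of $N$, and collapse is recorded by
an absorber that drops out of the result. For large $N$ the rate is
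$N^{-1/5}$ times a universal function of $N^{4/5}\delta$, where $\delta$ is
the distance from the threshold. This gives the exact prefactor and exponent
of the tunneling formula, and also the rate at and beyond the threshold. For
thin disk-shaped traps we prove that the fold exists and evaluate the
coefficients.
\end{abstract}

\section{Introduction}

A trapped gas with negative scattering length is one of the few systems in
which the tunneling of a collective variable can be traced to a known
microscopic Hamiltonian. Its condensate, realized with $^7$Li~\cite{BSH}, is
metastable while the number of atoms $N$ stays below a critical number $N^*$.
Near $N^*$ it can collapse by tunneling.

Stoof~\cite{S} and Ueda and Leggett~\cite{UL} estimated the rate with a
Gaussian trial function. Yasui, Takaai and Ootsuka~\cite{YTO} extended the
method to cylindrical traps and finite temperatures. For small
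$\delta=1-N/N^*$ they obtained
\begin{equation}\label{old}
\Gamma/\nu\simeq A\sqrt N\,\delta^{7/8}\exp(-BN\delta^{5/4}),
\end{equation}
where $\nu$ is the trap frequency and $A,B$ are calculated from the trial
function. Huepe et al.~\cite{H1,H2} computed the stationary solutions of the
Gross-Pitaevskii (GP) equation and fitted a one-dimensional barrier to them.
The bounce of the GP field has also been found numerically~\cite{FA,Sk,Ma}.
All these calculations are semiclassical, so they need $N\delta^{5/4}\gg1$.
To our knowledge the prefactor has always been taken from a model with a few
collective coordinates, and (\ref{old}) has not been derived from the
many-body dynamics.

In this paper we prove, under the assumptions (F) and (\ref{regime}) below,
that
\begin{equation}\label{main}
\frac\Gamma\nu\simeq\Big(\frac{\kappa^2}{M^3N}\Big)^{1/5}\gamma(s),\qquad
s=\Big(\frac{M^2N^4}{\kappa^3}\Big)^{1/5}\delta
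\end{equation}
as $N\to\infty$. Here $\gamma(s)$ is a resonance width of
$-\frac12\partial_q^2+sq-\frac13q^3$, and the trap enters only through two
explicit numbers $\kappa$ and $M$. The law holds for either sign of $\delta$.
For large $s$ it becomes (\ref{old}) with the exact $A$ and $B$. At
$\delta=0$, where (\ref{old}) vanishes, it gives a lifetime proportional to
$N^{1/5}$.

The cubic normal form is known for the classical field~\cite{PAK,H1}, and the
width $N^*-N\sim N^{1/5}$ of the tunneling region was noted in~\cite{Sk}. Our
task is to show that its quantization governs the $N$ atoms. We use the
excitation map of~\cite{LNSS} and the diagonalization theorem of~\cite{NNS}.
Existing norm approximations of the dynamics, such
as~\cite{LNS,BPPS,BBM}, are built on a quadratic Hamiltonian and treat the
cubic terms as small. Here a cubic term acts at leading order, over times of
order $N^{1/5}$ and longer.

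Section 2 defines the model and separates the soft mode from the others.
Section 3 contains the proof of the decay law, its extension to thermal
initial states, and the analysis of disk-shaped traps. Section 4 gives values
for $^7$Li and lists what remains open.

\section{Model}

In units $\hbar=m=\nu=1$, the Hamiltonian of $N$ bosons in three dimensions is
\begin{equation}
H_N=\sum_jh_j-\frac g{N-1}\sum_{i<j}w_r(x_i-x_j),\qquad h=-\tfrac12\Delta+V .
\end{equation}
The trap $V\ge0$ is continuous and tends to infinity at large distances. We
take $w_r(x)=r^{-3}w(x/r)$, where $w\ge0$ is smooth, even, compactly supported
and of unit integral. In the Born approximation $g\simeq4\pi N|a|$, with $a$
the scattering length. Unmarked norms are $L^2$ norms. Positive constants $C,c$
are independent of $N$, $r$ and the parameter $R$ introduced later.

\head{Critical point}
The stationary condensates $\varphi=\Phi/\|\Phi\|$ are given by
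\begin{equation}\label{GP}
(h-\mu-n)\Phi=0,\qquad n=w_r*\Phi^2,\qquad g=\|\Phi\|^2 .
\end{equation}
The case $r=0$, where $n=\Phi^2$, is the GP equation. Phase and amplitude
fluctuations are governed by
\begin{equation}
D=h-\mu-n,\qquad L=D+2X,\qquad X(x,y)=-\Phi(x)w_r(x-y)\Phi(y).
\end{equation}
A dot will denote $\partial/\partial\mu$. We assume a nondegenerate fold:
\begin{enumerate}
\item[(F)] For $r=0$ there is a positive solution $\Phi$ at which $L$ is
invertible and has exactly one negative eigenvalue, and at which $\dot g=0$
and $\ddot g<0$.
\end{enumerate}
This is the saddle-node bifurcation seen numerically in~\cite{H2} for
spherical, cigar-shaped and disk-shaped traps. We prove it for thin disks in
Section 3.

The fold persists for $0\le r\le r_0$ with $r_0$ small. Indeed, the kernel of
$(h+1)^{-1}$ is dominated by a Yukawa function, which is square integrable.
Hence the domain of $h$ embeds in $H^1\cap L^\infty$. Since
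$\|w_r*f-f\|\le Cr\|\nabla f\|$, the cubic term of (\ref{GP}) converges in norm
as $r\to0$, as a trilinear map from this domain to $L^2$. By the implicit
function theorem the branch converges together with its $\mu$-derivatives.
The operators $D$ and $L$ then converge in the norm resolvent sense.

From now on $\Phi,\mu,n,D,L$ are evaluated at the fold for the given $r$, and
$g^*=\|\Phi\|^2$. The actual coupling is $g=g^*(1-\delta)$. We define
\begin{equation}\label{kM}
\kappa=-\frac{\ddot g}{2g^*},\qquad M=2\la\dot\varphi,D^{-1}\dot\varphi\ra ,
\end{equation}
with $D$ inverted on $\varphi^\perp$. Both numbers are positive and tend to
their GP values as $r\to0$. The natural scales are
\begin{equation}\label{scales}
\ell=\Big(\frac{M^3N}{\kappa^2}\Big)^{1/10},\qquad \eps=\ell^{-2},\qquad
s=\ell^3\sqrt{N/M}\;\delta .
\end{equation}

Put $\bar n=\la\varphi,n\varphi\ra$ and introduce the centered interaction
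\begin{equation}
W(x,y)=-g^*w_r(x-y)+n(x)+n(y)-\bar n,
\end{equation}
which satisfies $\int W(x,y)\varphi(y)^2dy=0$. We need the identities
\begin{equation}\label{ident}
\la n\varphi,\dot\varphi\ra=-\frac12,\qquad
\iint W(x,y)\varphi(x)\dot\varphi(x)\dot\varphi(y)^2\,dx\,dy=\frac\kappa6 .
\end{equation}
The first follows from $L\varphi=-2n\varphi$ and $L\dot\varphi=\varphi$. For the
second, differentiate (\ref{GP}) twice:
\[
L\ddot\Phi=2\dot\Phi+2(w_r*\dot\Phi^2)\Phi+4(w_r*(\Phi\dot\Phi))\dot\Phi .
\]
Since $\la\Phi,\ddot\Phi\ra=\la\dot\Phi,L\ddot\Phi\ra$, this gives
$\ddot g=6\|\dot\Phi\|^2+12\la\Phi\dot\Phi,w_r*\dot\Phi^2\ra$. On the other hand
$\dot\varphi\perp\varphi$, so the double integral equals
$-g^*\la\varphi\dot\varphi,w_r*\dot\varphi^2\ra-\frac12\|\dot\varphi\|^2
=-\ddot g/12g^*$.

\head{Hessian and Bogoliubov modes}
We now compress all one-body operators to $\varphi^\perp$. At $r=0$ the
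positive function $\varphi$ is the ground state of $D$. Hence $D\ge c(h+1)$ on
$\varphi^\perp$ for all $r\le r_0$. The compression of $L$ annihilates
$\dot\varphi$, and its second eigenvalue is at least $c$ by (F) and the min-max
principle. It is therefore nonnegative, with a single zero mode. Set
\begin{equation}
u=-\sqrt{2/M}\,\dot\varphi,\qquad v=D^{-1}u,\qquad L'=L+|v\ra\la v| ,
\end{equation}
so that $\la u,v\ra=1$. For $f=tu+f_\perp$ with $f_\perp\perp u$,
\[
\la f,L'f\ra\ge c\|f_\perp\|^2+|t+\la v,f_\perp\ra|^2\ge c'\|f\|^2 .
\]
As $L'-D$ is uniformly bounded, it follows that
\begin{equation}\label{comp}
C^{-1}D\le L'\le CD .
\end{equation}

Let ${\cal F}$ be the Fock space over $\varphi^\perp$. We write $\cN$ for its
number operator, $\dG$ for second quantization, and $a_j$ for the annihilation
operators in a real orthonormal basis $e_1,e_2,\dots$. The Bogoliubov
Hamiltonian and the soft variables are
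\begin{gather}
H_B=\dG(D+X)+W_2+W_2^*,\qquad W_2=\tfrac12\sum X_{ij}a_i^*a_j^*,\\
Y=\frac{a(v)+a^*(v)}{\sqrt2},\qquad P=\frac{a(u)-a^*(u)}{i\sqrt2},\qquad
[Y,P]=i .
\end{gather}

We use Theorems 1 and 2 of~\cite{NNS}. Consider a quadratic Hamiltonian with
one-body part $h'\ge c$ and real symmetric Hilbert-Schmidt pairing operator
$X'$. If $X''=h'^{-1/2}X'h'^{-1/2}$ has norm less than one, then a unitary
Bogoliubov transformation brings the Hamiltonian to the form
$\dG(\xi)+{\rm const}$ with $\xi>0$. The norm of the transformation, and the
Hilbert-Schmidt norm of its off-diagonal block, are bounded in terms of
$(1-\|X''\|)^{-1}$ and $\|X''\|_{\rm HS}$.

We apply this to $H_B+\frac12Y^2$, for which $h'=(L'+D)/2$ and $X'=(L'-D)/2$.
By (\ref{comp}), $\|X''\|\le1-c$. Convolution with $w_r$ has norm one, so
H\"older's inequality for Schatten norms and the Yukawa bound give
\[
\|X''\|_{\rm HS}\le C+C\|\Phi(h+1)^{-1}\Phi\|_{\rm HS}\le C .
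\]
In terms of the quasiparticles, $\cN$ is thus quadratic with a uniformly
bounded one-body part and a uniformly Hilbert-Schmidt pairing part. If $\cN'$
counts quasiparticles, it follows that
\begin{equation}\label{NN}
\|(\cN+1)^j\Psi\|\le C\|(\cN'+1)^j\Psi\|,\qquad 0\le j\le3 .
\end{equation}

From $Dv=u$ and $L'u=v$ we get $[H_B+\frac12Y^2,Y+iP]=-(Y+iP)$. Since $\xi>0$,
the operator $(Y+iP)/\sqrt2$ annihilates a quasiparticle of frequency one.
Splitting off this mode and subtracting $\frac12Y^2$ again, we obtain
\begin{equation}\label{split}
{\cal F}=L^2({\mathbb R},dY)\otimes{\cal F}_\perp,\qquad
H_B=\tfrac12P^2+H_\perp+{\rm const}.
\end{equation}
Here $H_\perp$ describes the remaining free quasiparticles. It conserves their
number $\cN_\perp$, and $\cN'=\frac12(P^2+Y^2-1)+\cN_\perp$.

Every $N$-body state can be written uniquely as
$\sum_j\varphi^{\otimes(N-j)}\otimes_s\psi_j$, with $\psi_j$ in the $j$-particle
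sector of ${\cal F}$. This defines a unitary map ${\cal U}$ onto the subspace
$\cN\le N$~\cite{LNSS}. With the dilation
$(\cS\phi)(Y)=\ell^{-1/2}\phi(Y/\ell)$, we set
\begin{equation}
J={\cal U}^*\,1_{\cN\le N}\,\cS .
\end{equation}
Thus $J(\phi\otimes\chi)$ is the $N$-body state whose soft mode has the wave
function $\phi(q)$, $q=Y/\ell$, and whose other modes are in the state $\chi$.

Throughout, $\chi$ is a unit vector with at most $k_0$ quasiparticles, where
$k_0$ is fixed. All estimates are uniform in such $\chi$. For Schwartz
functions put $\|\phi\|_*=\sum_{i+j\le6}\|q^i\phi^{(j)}\|$. Then (\ref{NN}) gives
\begin{equation}\label{mom}
\|(\cN+1)^j\cS(\phi\otimes\chi)\|\le C\ell^{2j}\|\phi\|_*,\qquad0\le j\le3 .
\end{equation}
So only ${\cal O}(N^{1/5})$ atoms lie outside the condensate. The map $J$ is a
contraction, and it lowers the norm of $\phi\otimes\chi$ by at most
$C\ell^2N^{-1}\|\phi\|_*$.

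\section{Macroscopic quantum tunneling}

The spectrum of $H_N$ is discrete, so a decay rate requires a criterion for
collapse. We monitor the compression of the cloud through
\begin{equation}
Q_N=\frac1\ell\sqrt{\frac MN}\sum_j\big(n(x_j)-\bar n\big),
\end{equation}
and absorb the configurations that lie far beyond the barrier:
\begin{equation}
{\cal H}_N=H_N-i\eps\Theta_R(Q_N),\qquad\Theta_R(q)=R\,\Theta(q/R).
\end{equation}
Here $\Theta$ is any fixed smooth step, rising from $0$ for $q\le1$ to $1$ for
$q\ge2$. The survival probability is $\|e^{-it{\cal H}_N}\Psi\|^2$. We let
$N\to\infty$ with $0<r\le r_0$ and $R$ depending on $N$ in such a way that
\begin{equation}\label{regime}
R\to\infty,\qquad R^{11}\eta\to0,\qquad
\text{where }\eta=N^{-1/10}+N^{-1/5}r^{-3/2}.
\end{equation}
A fixed $r$ is allowed, and so is $r=N^{-b}$ for any $0<b<2/15$. One example
is $r=N^{-1/15}$, $R=N^{1/120}$. The decay law will not depend on $R$ or
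$\Theta$. We always take $|s|\le R^{1/4}$.

\head{Reduction to the soft mode}
The definitions of $W$, $Q_N$ and $s$ give the exact identity
\[
H_N={\rm const}+\sum_jD_j+\frac{1-\delta}{N-1}\sum_{i<j}W(x_i,x_j)+\eps sQ_N .
\]
Let $e_0=\varphi$ and $W_{ijkl}=\la e_i\otimes e_j,We_k\otimes e_l\ra$. Because $W$
is centered, this element vanishes if $i=k=0$ or $j=l=0$. The map ${\cal U}$
replaces each condensate operator by the square root of the number of
condensed atoms. With $N_0=N-\cN$, the two sums above become
\begin{equation}\label{exact}
\dG(D)+\frac{1-\delta}{N-1}\Big[\dG(X)N_0+
\Big(W_2\sqrt{N_0(N_0-1)}+W_3\sqrt{N_0}+{\rm h.c.}\Big)+W_4\Big],
\end{equation}
where $W_3=\sum W_{ij0l}a_i^*a_j^*a_l$ and
$W_4=\frac12\sum W_{ijkl}a_i^*a_j^*a_ka_l$, summed over positive indices.

We extend (\ref{exact}) to ${\cal F}$ by putting $N_0=0$ for $\cN>N$. The
extension commutes with $1_{\cN\le N}$, so the projection in $J$ causes no
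error. By density we may take $\chi$ in the domain of $H_\perp$. Since
$H_B-\dG(D)$ is bounded relative to $\cN+1$ for each $r>0$, the vector
$J(\phi\otimes\chi)$ then lies in the domain of $H_N$.

We have $\|X\|\le C$, $\|X\|_{\rm HS}^2\le Cr^{-3}$,
$\sup_y\int W(x,y)^2\varphi(x)^2dx\le Cr^{-3}$ and $|W|\le Cr^{-3}$. Therefore
\begin{equation}\label{Wb}
\|W_j\Psi\|\le Cr^{-3/2}\|(\cN+1)^{j/2}\Psi\|\quad(j=2,3),\qquad
\|W_4\Psi\|\le Cr^{-3}\|\cN^2\Psi\|,
\end{equation}
and likewise for the adjoints. We now evaluate each term on
$\cS(\phi\otimes\chi)$. Note that $N$ is of order $\ell^{10}$ and $\delta$ is of
order $s\ell^{-8}$.

(i) {\it Quartic term and square roots.} We replace (\ref{exact}) by
$H_B+N^{-1/2}(W_3+W_3^*)$. This drops $W_4$ and changes the other coefficients
by a relative amount at most $C(|\delta|+(\cN+1)/N)$. By (\ref{mom}) and
(\ref{Wb}), the error is at most
\[
C\ell^{-6}\big((1+|s|)r^{-3/2}+r^{-3}\big)\|\phi\|_*
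\le C\eps(1+|s|)\eta^2\|\phi\|_* .
\]

(ii) {\it Cubic term.} The operator $a_j-(u_jY+iv_jP)/\sqrt2$ commutes with $Y$
and $P$. Hence
\begin{equation}\label{dil}
\cS^*a_j\cS=\frac{\ell}{\sqrt2}u_jY+b_j,\qquad
b_j=a_j-\frac{u_jY+i(1-\ell^{-1})v_jP}{\sqrt2},
\end{equation}
where $Y$ now acts on $\phi$ as multiplication by $q$. We insert this in $W_3$
and sort by the explicit powers of $\ell$. By (\ref{ident}), the term of order
$\ell^3$ is $-\kappa\ell^3Y^3/(6M^{3/2})$. The terms of order $\ell^2$ contain two
factors $Y$ and one field $b$ or $b^*$, smeared with
\[
\varphi(x)\int W(x,y)u(y)^2dy\qquad\text{or}\qquad
u(x)\int W(x,y)\varphi(y)u(y)\,dy .
\]
These functions are bounded in $L^2$ uniformly in $r$, because $u$ and $\varphi$
are bounded. The remaining terms consist of $W_3$ with some indices contracted
against $u$ or $v$, each contraction bringing at most one factor $Y$ or $P$.
They obey the bound (\ref{Wb}) for $W_3$. By (\ref{scales}), the operator
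$N^{-1/2}(W_3+W_3^*)$ thus acts as $-\eps q^3/3$, with an error at most
\[
C\ell^{-5}(\ell^2+\ell r^{-3/2})\|\phi\|_*\le C\eps\eta\|\phi\|_* .
\]

(iii) {\it Collective coordinate.} With $f=(n-\bar n)\varphi$,
\[
{\cal U}Q_N{\cal U}^*=\ell^{-1}\sqrt{M/N}\,
\big[a^*(f)\sqrt{N_0}+\sqrt{N_0}\,a(f)+\dG(n-\bar n)\big].
\]
The first identity in (\ref{ident}) says that $\sqrt{2M}\la f,u\ra=1$. So
(\ref{dil}) and (\ref{mom}) give
\begin{equation}\label{Q}
\|(Q_NJ-Jq)(\phi\otimes\chi)\|\le C\ell^{-1}\|\phi\|_* .
\end{equation}

(iv) {\it Absorber.} Duhamel's formula and (\ref{Q}) imply
\[
\|(e^{ikQ_N}J-Je^{ikq})(\phi\otimes\chi)\|\le C\ell^{-1}|k|(1+|k|)^6\|\phi\|_* .
\]
Write $\Theta'(q)=\int\vartheta(k)e^{ikq}dk$, where $\vartheta$ is a Schwartz
function. Then
$\Theta_R(q)=\int\vartheta(k)(e^{ikq/R}-1)(ik/R)^{-1}dk$. Hence (\ref{Q}) also
holds for $\Theta_R(Q_N)J-J\Theta_R(q)$, uniformly in $R\ge1$.

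Finally, the term $\frac12P^2$ of (\ref{split}) acts as
$-\frac12\eps\partial_q^2$. Let
\begin{equation}
K_s=-\tfrac12\partial_q^2+sq-\tfrac13q^3 .
\end{equation}
After subtracting a real constant from ${\cal H}_N$, we have shown that
\[
\big\|\big({\cal H}_NJ-J[\eps(K_s-i\Theta_R)+H_\perp]\big)(\phi\otimes\chi)\big\|
\le C\eps(1+|s|)\eta\|\phi\|_* .
\]
The evolution $e^{-it{\cal H}_N}$ is a contraction. So for any $C^1$ curve $\psi$
of Schwartz functions, Duhamel's formula gives
\begin{multline}\label{duh}
\big\|e^{-it{\cal H}_N}J(\psi(0)\otimes\chi)
-J(\psi(\eps t)\otimes e^{-itH_\perp}\chi)\big\|\\
\le\int_0^{\eps t}\Big(\|(i\partial_\tau-K_s+i\Theta_R)\psi\|
+C(1+|s|)\eta\|\psi\|_*\Big)d\tau .
\end{multline}
No stability bound on $H_N$ has been used, which is why the collapsed states
of very negative energy cause no difficulty.

\head{Outgoing waves}
A classical particle in the cubic potential reaches $q=+\infty$ in finite time,
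so $K_s$ needs a boundary condition there. Let $p=(2q^3/3-2sq)^{1/2}$. Let
$f_+$ be a smooth function that vanishes for $q<0$ and equals
$p^{-1/2}\exp(i\int^qp)$ for large $q$. Both $f_+$ and
$K_sf_+={\cal O}(q^{-11/4})$ are square integrable. We define $K_s$ as the closure
from the core ${\cal C}=C_c^\infty\oplus{\mathbb C}f_+$. Integration by parts gives
\begin{equation}\label{flux}
-2\,{\rm Im}\la\phi,K_s\phi\ra=\lim_{q\to\infty}{\rm Im}(\bar\phi\phi')\ge0 .
\end{equation}

The operator on $C_c^\infty$ is of limit point type at $-\infty$ and of limit
circle type at $+\infty$. Its deficiency indices are therefore $(1,1)$. Our
$K_s$ is a proper extension of its closure, and $K_s-i$ is injective by
(\ref{flux}). Hence $K_s-i$ is onto, and $e^{-i\tau K_s}$ is a contraction
semigroup. The eigenfunctions of $K_s$ are the solutions that decay at $-\infty$
and are outgoing at $+\infty$. Its eigenvalues are thus the resonances of the
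cubic oscillator~\cite{CGM,Al}.

The absorber reproduces this boundary condition. Put $d_R=1$ for $q\le R$, and
\[
d_R(q)=\Theta(5-q/R)\exp\Big(-\int_R^q\Theta_R/p\Big)\qquad(q\ge R).
\]
This function vanishes for $q\ge4R$. It satisfies $|d_R'|\le CR^{-1/2}$,
$|d_R''|\le CR^{-1}$ and $|pd_R'+\Theta_Rd_R|\le Ce^{-c\sqrt R}$. We have
\[
(K_s-i\Theta_R)d_R\phi-d_RK_s\phi
=-d_R'(\phi'-ip\phi)-\tfrac12d_R''\phi-i(pd_R'+\Theta_Rd_R)\phi .
\]
Whenever $|\phi'-ip\phi|\le C|\phi|/q$ for $q\ge R$, it follows that
\begin{equation}\label{abs}
\|(K_s-i\Theta_R)d_R\phi-d_RK_s\phi\|\le CR^{-1}\|\phi\|_{L^2(R,\infty)} .
\end{equation}

\head{Zero temperature}
Let $\Psi(t)=e^{-it{\cal H}_N}J(\phi\otimes\chi)$ with $\|\phi\|=1$. At zero
temperature $\chi$ is the quasiparticle vacuum, but we keep it general for later
use. Under (F) and (\ref{regime}), our main results are the following.
\begin{enumerate}
\item[(a)] {\it Arbitrary state of the soft mode.} Fix $s\in{\mathbb R}$,
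$\phi\in L^2({\mathbb R})$ and $\tau_0>0$. Uniformly for $0\le\eps t\le\tau_0$,
\[
\big\|\Psi(t)-J(e^{-i\eps tK_s}\phi\otimes e^{-itH_\perp}\chi)\big\|\to0,\qquad
\|\Psi(t)\|-\|e^{-i\eps tK_s}\phi\|\to0 .
\]
\item[(b)] {\it Metastable states.} Let $K_s\phi=z\phi$ and
$\gamma=-2\,{\rm Im}\,z$. Here $s$ and $z$ may depend on $N$, provided that
$|s|+|z|\le R^{1/4}$ and $\gamma\ge1/R$. Then
\begin{equation}\label{law}
\sup_{t\ge0}\Big|\,\|\Psi(t)\|^2-e^{-\Gamma t}\Big|\to0,\qquad\Gamma=\eps\gamma .
\end{equation}
\end{enumerate}
Equation (\ref{law}) is the precise meaning of (\ref{main}).

We prove (a) by the Trotter-Kato method. All the maps involved are
contractions, so we may take $\phi$ in the domain of $K_s^2$. Its orbit is then
$C^1$ in the graph norm. Approximate $\phi$ by an element of ${\cal C}$, approximate
the derivative of the orbit by a piecewise linear curve with vertices in
${\cal C}$, and integrate. This gives a $C^1$ curve $\tilde\phi$ in a
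finite-dimensional subspace of ${\cal C}$. It follows the orbit and solves
$i\partial_\tau\tilde\phi=K_s\tilde\phi$ to any prescribed accuracy.

Now use $\psi=d_R\tilde\phi$ in (\ref{duh}). The bound (\ref{abs}) applies to
elements of ${\cal C}$ for large $R$. Each derivative costs at most $CR^{3/2}$, so
$\|\psi\|_*\le CR^9$. The additional error is thus ${\cal O}(R^{-1}+\eta R^9)$,
and $d_R\tilde\phi\to\tilde\phi$. This proves the first limit. The second follows
from the remark after (\ref{mom}).

For (b) we need bounds on $\phi$ that are uniform in $s$ and $z$. On $q\ge R$
put $p_z=(p^2+2z)^{1/2}$. Then $\int_R^\infty|p_z-p|\,dq\le C|z|R^{-1/2}\le C$, so
the Liouville-Green estimates~\cite{O} hold uniformly. They show that $\phi$ and
$\phi'$ agree with a multiple of $p_z^{-1/2}\exp(i\int^qp_z)$ and its derivative,
up to a relative error ${\cal O}(q^{-5/2})$. By (\ref{flux}),
$p|\phi|^2\to\gamma$ at infinity. Hence
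\[
|\phi'-ip\phi|\le C|\phi|/q\quad(q\ge R),\qquad
\|\phi\|_{L^2(R,\infty)}\le C\gamma^{1/2}R^{-1/4}\le CR^{-1/8}.
\]
On $[-R,5R]$ the coefficient in the eigenvalue equation is ${\cal O}(R^3)$, so
each derivative again costs at most $CR^{3/2}$. For $q\le-R$ its real part
exceeds $|q|^3/4$, and $\phi$ decays exponentially. Thus
$\|d_R\phi\|_*\le CR^9$.

We use $\psi=e^{-iz\tau}d_R\phi$ in (\ref{duh}). The integrand decays as
$e^{-\gamma\tau/2}$. For all $t\ge0$ the error is therefore at most
\[
\frac C\gamma\big(\gamma^{1/2}R^{-1}+R^{1/4}\eta R^9\big)
\le C\big(R^{-1/2}+\eta R^{11}\big)\to0 .
\]
Since $\|d_R\phi-\phi\|\to0$ and $\ell^2N^{-1}R^9\to0$, this proves (b).

Let us evaluate the rate in two cases. For $s>0$ the well has frequency
$\omega=(4s)^{1/4}$ and bounce action $S=\frac65\omega^5$. As $s\to\infty$ the
resonance at the bottom of the well has $z={\cal O}(s^{3/2})$ and the known
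width~\cite{Al,DDP}
\begin{equation}\label{wkb}
\gamma=\omega\sqrt{30S/\pi}\;e^{-S}\big(1+{\cal O}(S^{-1})\big).
\end{equation}
The conditions of (b) are met when $S\le\ln R$. So if $S\to\infty$ with
$S\le\ln R$, formula (\ref{old}) holds with vanishing relative error, and its
coefficients are
\begin{equation}\label{AB}
A=\frac{12\cdot2^{3/4}}{\sqrt\pi}\,M^{-1/4}\kappa^{-1/8},\qquad
B=\frac{24\sqrt2}5\,M^{1/2}\kappa^{-3/4}.
\end{equation}
In particular, the infinitely many other modes contribute no further factor
to the prefactor.

At the threshold $s=0$ there is no barrier and no bounce. An eigenfunction of
$K_0$ is an entire solution that decays in the sectors $0<\arg q<2\pi/5$ and
$|\arg q-\pi|<\pi/5$. Both sectors meet the line $e^{i\pi/10}{\mathbb R}$. On
this line $K_0$ becomes, after a rescaling,
$e^{-i\pi/5}72^{-1/5}(-\partial_x^2+ix^3)$. The operator in parentheses has
positive eigenvalues~\cite{DDT}, and the lowest is $1.1563$~\cite{BB}. The
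longest-lived resonance therefore decays at the rate
\begin{equation}\label{thr}
\Gamma=\frac{2\sin(\pi/5)}{72^{1/5}}\times1.1563\,\eps
\simeq0.578\Big(\frac{\kappa^2}{M^3N}\Big)^{1/5}.
\end{equation}

\head{Finite temperature}
Let the trap be harmonic, and let the other modes start in the Gibbs state of
$H_\perp$ at a temperature independent of $N$. Their squared frequencies are
eigenvalues of $D^{1/2}L'D^{1/2}$, which is at least $C^{-1}D^2$ by
(\ref{comp}). Hence $\la\cN_\perp\ra\le C$, and the states with more than $k_0$
quasiparticles have total weight at most $C/k_0$.

Our estimates are uniform in $\chi$, so we may let $N\to\infty$ and then
$k_0\to\infty$. It follows that (\ref{law}) is unchanged. Likewise, at fixed $s$
and for any fixed density matrix $\varrho$ of the soft mode, the survival
probability at time $\tau/\eps$ tends to
\begin{equation}
{\rm Tr}\big(e^{-i\tau K_s}\varrho\,e^{i\tau K_s^*}\big).
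\end{equation}
On these time scales the other modes do not act as a heat bath, even when
their temperature is far above the barrier height. Temperature affects the
decay only through the initial state $\varrho$.

\head{Disk-shaped trap}
Let $V=\frac12(\rho^2+\lambda^2z^2)$ with $\rho^2=x^2+y^2$; here $x,y,z$ are
Cartesian coordinates. We prove (F) for all large $\lambda$ and evaluate
(\ref{AB}). The fold comes from a balance between the radial trap and an
effective quintic attraction, which is familiar from perturbative treatments of
thin condensates~\cite{SM,Me}.

Let $T$ be the Townes profile, the positive radial solution of
$(1-\Delta)T=T^3$ in the plane. The operator ${\cal L}=1-\Delta-3T^2$ has exactly
one negative eigenvalue, and its kernel is spanned by $\partial_xT$ and
$\partial_yT$~\cite{W,Kw}. Define
\begin{equation}
c_1=\frac{\int\rho^2T^2}{\int T^2},\qquad
c_2=\sigma\frac{\int T^6}{\int T^2},\qquad\sigma=\ln(8-4\sqrt3).
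\end{equation}
Put $\mu=(\lambda-E)/2$ and $\Phi=\sqrt{E/2}\,U(\sqrt E\rho,\sqrt\lambda z)$. Then
$g=\|U\|^2/(2\sqrt\lambda)$, and the GP equation reads
\begin{equation}\label{U}
U=GU^3,\qquad G^{-1}=\alpha^{-1}Z+1-\Delta_\perp+\theta\rho^2,
\end{equation}
with $\alpha=E/\lambda$, $\theta=E^{-2}$ and $Z=-\partial_z^2+z^2-1$. The Hermite
functions satisfy $Z\zeta_j=2j\zeta_j$. Let $\Pi$ project onto $\zeta_0$, and set
$G_0=(1-\Delta_\perp)^{-1}\Pi$. The function $U_0=(2\pi)^{1/4}T\zeta_0$ solves
$U_0=G_0U_0^3$.

We let $\alpha,\theta\to0$ in the complex sector $|\arg|<\pi/4$. The form of
$G^{-1}$ is uniformly coercive there. So $G$ is holomorphic and uniformly
bounded from $L^2$ to $H^1$. This remains true with the weight $e^{\rho/2}$, which
lowers the real part of the form by only $1/4$. For smooth, well localized $F$
and $F_1=Z^{-1}(1-\Pi)F$, applying $G^{-1}$ verifies that
\begin{equation}\label{res}
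GF=G_0F+\alpha F_1
-G\big[\theta\rho^2G_0F+\alpha(1-\Delta_\perp+\theta\rho^2)F_1\big].
\end{equation}
Hence $G\to G_0$ strongly. Multiplication by $U_0^2$ is compact from $H^1$ to
$L^2$, so $GU_0^2\to G_0U_0^2$ in norm.

On axially symmetric functions $1-3G_0U_0^2$ is invertible, because ${\cal L}$ has
no radial zero mode. The contraction principle in the weighted space therefore
gives a unique axially symmetric solution of (\ref{U}) near $U_0$, holomorphic
in $\alpha$ and $\theta$. Taking $F=U_0^3$ in (\ref{res}), we find
\[
U-U_0=(1-3G_0U_0^2)^{-1}(\alpha F_1-\theta G_0\rho^2U_0)+o(|\alpha|+|\theta|).
\]
The overlaps $2\pi\la\zeta_{2j},\zeta_0^3\ra^2=\binom{2j}j16^{-j}$ lead to the sum
$\sum_{j\ge1}\binom{2j}j16^{-j}/(4j)=\sigma/2$. So the $\zeta_0$-component of the
correction is $(2\pi)^{1/4}T_1\zeta_0$, where
\[
{\cal L}T_1=-\theta\rho^2T+\tfrac32\sigma\alpha T^5 .
\]
With $\Lambda=1+\rho\partial_\rho$ we have ${\cal L}\Lambda T=-2T$. Therefore
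\[
2\la T,T_1\ra=-\la\Lambda T,{\cal L}T_1\ra
=-\theta\int\rho^2T^2-\sigma\alpha\int T^6 .
\]
For $E$ of order $\lambda^{1/3}$ this gives
\begin{equation}\label{gE}
g=\sqrt{\frac\pi{2\lambda}}\Big(\int T^2\Big)
\Big[1-\frac{c_1}{E^2}-\frac{c_2E}\lambda+o(\lambda^{-2/3})\Big].
\end{equation}
The remainder is holomorphic and uniform for $E/\lambda^{1/3}$ in a small complex
disk about $(2c_1/c_2)^{1/3}$. By Cauchy's estimates we may differentiate
(\ref{gE}). Thus $g$ has a nondegenerate maximum, at which
\begin{equation}\label{Ek}
E\sim(2c_1\lambda/c_2)^{1/3},\qquad\kappa\sim12c_1E^{-4}.
\end{equation}

We next check the spectral part of (F), for real parameters and without any
symmetry restriction. The compact operator $GU^2$ converges in norm to
$G_0U_0^2$. The limit has the simple eigenvalue $1$ and the double eigenvalue
$1/3$, and all its other eigenvalues are below $1/3$. Since $GU^3=U$, the top
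eigenvalue of $GU^2$ is exactly $1$. So $U$ is the ground state of
$\tilde D=G^{-1}-U^2$ and is positive. The next eigenvalue is below $1/2$, so
$\tilde D\ge1/2$ on $U^\perp$.

The two eigenvalues near $1/3$ are equal by symmetry; call them $e$. One
eigenfunction $\psi$ is odd in $x$ and tends to $-\partial_xU_0$. It belongs to the
top eigenvalue of the odd sector, so it is positive for $x>0$. Differentiating
(\ref{U}) in $x$ and pairing with $\psi$ gives
\[
(e^{-1}-3)\la\psi,-U^2\partial_xU\ra=2\theta\la\psi,xU\ra>0 .
\]
The scalar product on the left has a positive limit, so $e<1/3$. By the
Birman-Schwinger principle, $L=\frac E2(G^{-1}-3U^2)$ is invertible and has
exactly one negative eigenvalue. This proves (F).

It remains to find $M$. In the scaled variables $D=\frac E2\tilde D$, and
$\dot\Phi$ corresponds to $-E^{-1}(\Lambda U+2E\partial_EU)$. Both terms are
orthogonal to $U$ at the fold, and $E\partial_EU\to0$ by Cauchy's estimates. The
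identity $\tilde D(\rho^2U)=-4\Lambda U$ gives
$\la\Lambda U,\tilde D^{-1}\Lambda U\ra=\frac14\int\rho^2U^2$. Hence
$M\sim c_1E^{-3}$. Together with (\ref{AB}) and (\ref{Ek}), this yields
\begin{equation}
B\sim\frac45(12c_1)^{1/4}\sqrt{\lambda/c_2}\simeq2.40\sqrt\lambda,\qquad
A\simeq16.1\,\lambda^{5/12}\qquad(\lambda\to\infty).
\end{equation}
The decimals use the standard values $c_1\simeq1.187$ and
$\int T^6/\int T^2\simeq6.07$ for the Townes profile; see~\cite{F}.

The Gaussian equations of~\cite{YTO} give an expansion of the form (\ref{gE})
with $c_1=1$ and $c_2=1/4$, where $E^{-1/2}$ is the radial width. They lead to
$B\simeq2.98\sqrt\lambda$. For thin disks the Gaussian exponent is thus too large
by about $24\%$.

\section{Conclusion}

We have derived the decay law (\ref{main}) from the $N$-body Schr\"odinger
equation. It contains the tunneling formula with the exact coefficients
(\ref{AB}), and it continues through the threshold, where the rate is
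(\ref{thr}). Both coefficients are determined by the stationary branch at its
fold, so no bounce has to be computed.

For a spherical trap, $\kappa$ and $M$ can be estimated from published data. In
our normal form the barrier height is $\frac43N\kappa^{-1/2}\delta^{3/2}$ and the
squared frequency of the well is $2\sqrt{\kappa\delta}/M$. The fits of~\cite{H2}
for $^7$Li are $2680\,\delta^{3/2}$ and $14.68\,\delta^{1/2}$, with $N^*=1258.5$.
They give $\kappa\simeq0.392$ and $M\simeq0.0853$. Hence $A\simeq23.7$ and
$B\simeq4.0$, against the Gaussian value $B=4.58$.

This is consistent with the numerical bounce of~\cite{Sk}, whose action is
about $3.8\,N\delta^{5/4}$ at $\delta\simeq3\times10^{-3}$. The prefactor assumed
there is half of that in (\ref{wkb}). At the threshold we find
$\Gamma\simeq1.74\,\nu N^{-1/5}$, or about $380~{\rm sec}^{-1}$ for
$\nu=908~{\rm sec}^{-1}$. These are leading-order values, and our error bounds
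are not small at $N\sim10^3$.

The proof has several limits. Outside the thin-disk case, (F) is an assumption
supported by numerical work. The range $r\gg N^{-2/15}$ exceeds the interatomic
spacing, and $\delta$ is measured from the fold at that range. A dilute gas would
also require the treatment of short-range correlations. The tunneling exponent
may grow only as a small multiple of $\ln N$. Passage far beyond the barrier is
counted as irreversible, and the later implosion is not followed. Finally, we
have not treated a soft mode held in equilibrium by an external bath, which is
the setting of the finite-temperature formula in~\cite{YTO}.

\end{document}
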